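\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[left=3cm, right=3cm, top=2cm, bottom=2cm]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}

\title{The Approximation Threshold of Fault Tolerant Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to a constant factor, how well the sparsest vertex fault tolerant spanner can be approximated in polynomial time when there are many faults: under standard complexity assumptions, the greedy algorithm has the best possible ratio.
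For edge faults in weighted graphs we locate the threshold up to a polylogarithmic factor.
Neither result needs the girth conjecture.
\end{abstract}

\section{Introduction}

A fault tolerant spanner is a sparse sketch of a graph that still approximates its distances after some parts have failed.

\begin{definition}[Fault Tolerant Spanners]
Let $G$ be an undirected graph with positive edge weights.
A spanning subgraph $H$ is an \emph{$f$-VFT $k$-spanner} of $G$ if $\dist_{H\setminus F}(s,t)\le k\cdot\dist_{G\setminus F}(s,t)$ for every set $F$ of at most $f$ nodes and all $s,t\notin F$.
It is an \emph{$f$-EFT $k$-spanner} if this holds for every set $F$ of at most $f$ edges.
\end{definition}

\noindent Throughout, the stretch $k\ge2$ is a fixed integer, and hidden constants may depend on it.
Write $b(n,k)$ for the most edges in a graph with $\lfloor n\rfloor$ nodes and girth $>k$.
Bodwin and Patel \cite{BP19} showed that the fault tolerant version of the greedy algorithm \cite{ADDJS93} returns an $f$-VFT $k$-spanner with $O(f^2\cdot b(n/f,k+1))$ edges, matching a lower bound from \cite{BDPW18}.
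They asked for an efficient algorithm, and several have since been found \cite{DR20,BDR21,Parter22}.

That optimality is existential: the greedy spanner is about as sparse as the best spanner of the \emph{worst} input.
Someone who has a particular network to sparsify would rather compete with $\OPT$, the number of edges in the best spanner of \emph{that} input.
The existential bound does give such a guarantee.
Algorithm~\ref{alg} is the polynomial-time greedy algorithm of Dinitz and Robelle \cite{DR20}, with low-degree nodes set aside.
For $1\le f\le n/2$, the analysis in \cite{BP19} shows that its approximation ratio is $O(\rho(n,f))$, where
$$\rho(n,f):=\frac fn\cdot b\left(\frac nf,\,k+1\right).$$

\begin{algorithm}
\caption{Greedy approximation for vertex faults}\label{alg}
\begin{algorithmic}
\State $E_0\gets$ the edges of $G$ that have an endpoint of degree at most $f+1$; \ $H\gets\emptyset$
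\For{$uv\in E(G)\setminus E_0$, from lightest to heaviest}
\State find a maximal family of internally disjoint $u$--$v$ paths in $H$ with at most $k$ edges each
\If{the family has at most $f$ paths}
\State add $uv$ to $H$
\EndIf
\EndFor
\State \Return $E_0\cup H$
\end{algorithmic}
\end{algorithm}

Whether the greedy ratio can be beaten is a long-standing question about spanners.
In unweighted graphs it can be beaten for very small stretch.
For $k=2$ the best ratio is $\Theta(\log n)$ \cite{KP94,Kortsarz01}, and the upper bound extends to faults \cite{DK11}.
For $k=3,4$ and no faults, ratio $\widetilde O(n^{1/3})$ is achievable \cite{BBMRY13,DZ16}.
For larger $k$, the best hardness we know of is that of Dinitz, Kortsarz and Raz \cite{DKR16}, who rule out ratio $2^{(\log^{1-\varepsilon}n)/k}$ in the fault-free problem unless $\NP$ has randomized quasipolynomial algorithms.
This is $n^{o(1)}$, while the greedy ratio is a power of $n$.
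Our main result closes the gap when there are many faults.

\begin{theorem}[Main Result]\label{thm:main}
Algorithm~\ref{alg} approximates the sparsest $f$-VFT $k$-spanner within a factor $O(\rho(n,f))$.
Conversely, there is $c=c(k)>0$ such that the following hold for every function $f=f(n)\le n/2$.
\begin{enumerate}
\item[(a)] If $k\ge6$ and $f\ge n^{\Omega(1)}$, then no polynomial-time algorithm has ratio $c\cdot\rho(n,f)$ on \emph{unweighted} graphs, unless $\NP\subseteq\Ppoly$.
This holds even if the output need only tolerate $0.99f$ faults.
\item[(b)] If $k\ge2$ and $f\to\infty$, then no polynomial-time algorithm has ratio $c\cdot\rho(n,f)$ on \emph{weighted} graphs, unless every problem in $\mathsf{W[1]}$ has circuits of fixed-parameter polynomial size.
For $f\ge n^{\Omega(1)}$ it is enough to assume $\NP\not\subseteq\Ppoly$.
\end{enumerate}
\end{theorem}

So the function that governs the worst-case size also governs the approximability, whatever its order of growth turns out to be.
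Under the Erd\H{o}s girth conjecture \cite{Erdos64}, the threshold is $\Theta((n/f)^{1/\lceil k/2\rceil})$.
The assumptions are nonuniform because the reduction takes an extremal high-girth graph as advice.
Where such graphs are known explicitly \cite{Benson66}, no advice is needed.

\begin{corollary}\label{cor}
Suppose that $\mathsf P\ne\NP$, and let $f=\lceil n^\varepsilon\rceil$ for a fixed rational $\varepsilon\in(0,1)$.
On unweighted graphs, the best polynomial-time ratio for $f$-VFT $k$-spanners is $\Theta((n/f)^{1/3})$ for $k=6$ and $\Theta((n/f)^{1/5})$ for $k=9,10$.
On weighted graphs it is $\Theta((n/f)^{1/\lceil k/2\rceil})$ for $k\in\{2,3,4,5,6,9,10\}$.
\end{corollary}

For edge faults, the worst-case size was left open in \cite{BP19}.
The bounds of \cite{BDR22} are tight for half of the odd stretches under the girth conjecture, but no formula in terms of $b$ is known.
We do not find such a formula.
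We show that one can nevertheless approach the worst-case size in polynomial time, and that this size again determines the approximability.
Call a graph \emph{flat} if its weights are within a factor $1+\frac1{10k}$ of each other.
Let $\mu(n,f)$ be the most edges in a flat $n$-node graph whose only $f$-EFT $k$-spanner is itself.
Clearly no algorithm can promise fewer than $\mu(n,f)$ edges.

\begin{theorem}[Edge Faults]\label{thm:edge}
Consider graphs with weights in $[1,n]$, and let $1\le f\le n/2$.
A randomized polynomial-time algorithm always returns an $f$-EFT $k$-spanner, with expected size $O(\mu(n,f)\log^2n)$ and expected ratio $O\big(\frac{\mu(n,f)}{fn}\log^2n\big)$.
Conversely, there is $c=c(k)>0$ such that, if $n^\varepsilon\le f(n)\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$, then no polynomial-time algorithm has ratio $c\cdot\frac{\mu(n,f)}{fn}$ unless $\NP\subseteq\Ppoly$.
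\end{theorem}

Deciding whether one edge needs to be kept is an instance of \emph{length-bounded cut}.
This is known to be hard \cite{BEH10,GT11}, which is why \cite{DR20} relaxes the greedy rule.
Our reductions make a single hard instance decide the fate of every edge in the lower bound graph of \cite{BDPW18}.
In unweighted graphs the difficulty is that the shared instance creates shortcuts, which may destroy that lower bound.
We avoid them by sharing different layers of the instance among different classes of nodes.
Encoding vertex cover as a length-bounded cut follows Baier et al.\ \cite{BEH10}, and the algorithm in Theorem~\ref{thm:edge} uses Clarkson's sampling method \cite{Clarkson95}.

The threshold for a constant number of faults, including $f=0$, is not settled here.
We return to this at the end.

\section{Proof of Main Result}

Abbreviate $b(N)=b(N,k+1)$.
For integers $2\le N'\le N$, taking disjoint copies and random induced subgraphs gives, respectively,
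\begin{equation}\label{eq:reg}
\frac{b(N')}{N'}\le\frac{2b(N)}N
\qquad\text{and}\qquad
b(N')\ge\frac12\left(\frac{N'}N\right)^2b(N).
\end{equation}
We also use the standard fact that the stretch condition need only be checked on edges: each surviving edge $uv$ must have a surviving path of length at most $k\cdot w(uv)$ in the spanner.
The upper bound is the blocking set argument of \cite{BP19}, which we include for completeness.

\begin{lemma}\label{lem:upper}
Algorithm~\ref{alg} returns an $f$-VFT $k$-spanner with $O(\rho(n,f))\cdot\OPT$ edges.
\end{lemma}
\begin{proof}
A rejected edge has $f+1$ internally disjoint paths, each made of at most $k$ edges no heavier than itself.
So the output is a spanner.

If a spanner omits an edge at a node, it must keep at least $f+1$ other edges there, or else $f$ faults would isolate that node in the spanner but not in $G$.
Hence $\OPT\ge|E_0|$ and $\OPT\ge fn'/2$, where $n'$ is the number of nodes of degree above $f+1$.
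We may assume $n'\ge6$.

For $e\in H$, let $F_e$ be the set of internal nodes of the paths found for $e$, so that $|F_e|\le kf$.
By maximality, every cycle of $H$ with at most $k+1$ edges meets $F_e$, where $e$ is its last edge.
Choose $N=\lfloor n'/(2kf)\rfloor+2$ of the $n'$ nodes at random, and keep $e$ if both its endpoints but no node of $F_e$ were chosen.
The kept graph has girth $>k+1$.
Given that both endpoints are chosen, $F_e$ is hit with probability at most $kf(N-2)/(n'-2)\le3/4$.
Therefore
$$|H|=O\big((n'/N)^2\,b(N)\big)=O\big(fn'\cdot b(N)/N\big).$$
Since $N\le2n/f$, \eqref{eq:reg} gives $b(N)/N=O(\rho(n,f))$.
Finally, $\rho(n,f)=\Omega(1)$ accounts for $E_0$.
\end{proof}

For the next three lemmas assume $k\ge6$.
Put $h=2$ if $k$ is even and $h=4$ if $k$ is odd.
We first color a dense high-girth graph with few colors.

\begin{lemma}\label{lem:color}
For every $N\ge2$ there is a bipartite graph $D$ with sides $U,V$, at most $3N$ nodes, at least $b(N)/4$ edges and girth $>k+1$, together with colorings of $U$ and of $V$ such that:
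\begin{itemize}
\item distinct nodes of $U$ at distance at most $h$ have different colors;
\item nodes of $V$ at distance $2$ have different colors;
\item the number of $U$-colors times the number of $V$-colors is $O(N)$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a bipartite subgraph with $m\ge b(N)/2$ edges of an extremal graph, and let $d=\lceil b(N)/N\rceil$.
Split each node into $\lceil\deg/d\rceil$ nodes of degree at most $d$.
This leaves at most $3N$ nodes and does not decrease the girth.

Color $U$ with $8d^{h-1}$ colors and $V$ with $4d$ colors, independently and uniformly.
There are at most $2md^{h-1}$ paths of length between $2$ and $h$ with both ends in $U$, and at most $md$ paths of length $2$ with both ends in $V$.
In expectation at most $m/4+m/4$ of these have ends of equal color.
Fix a coloring that meets this bound and delete one edge from each such path.

The product of the numbers of colors is $32d^h$.
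The Moore bound gives $d=O(N^{1/\lceil k/2\rceil})$, and $h\le\lceil k/2\rceil$ because $k\ge6$.
\end{proof}

Next we encode vertex cover.
Let $\lambda=\lfloor k/2\rfloor-2\ge1$.

\begin{definition}[Cover Gadget]
Let $\Gamma$ be a tripartite graph with parts $X,Y,Z$.
Its \emph{cover gadget} has terminals $s,t$ and one path for each node of $\Gamma$:
\begin{align*}
&s,\,x_1,\dots,x_{\lambda+2} &&\text{for } x\in X,\\
&s,\,y_1,\dots,y_{\lambda+1},\,y^*,\,y_{\lambda+2},\dots,y_{k-1},\,t &&\text{for } y\in Y,\\
&z_{\lambda+3},\dots,z_{k-1},\,t &&\text{for } z\in Z.
\end{align*}
The nonterminal nodes of such a path form a \emph{track}, and a node's subscript is its \emph{position}.
The edges $xy$, $yz$ and $xz$ of $\Gamma$ contribute the gadget edges $x_\lambda y^*$, $y^*z_{\lambda+3}$ and $x_{\lambda+2}z_{\lambda+3}$, respectively.
The \emph{keys} of $x$, $y$ and $z$ are $x_\lambda$, $y^*$ and $z_{\lambda+3}$.
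\end{definition}

\begin{lemma}\label{lem:gadget}
For each edge of $\Gamma$, the tracks of its two ends contain the interior of an $s$--$t$ path of length $k$.
Deleting the keys of a vertex cover of $\Gamma$ leaves no $s$--$t$ path of length at most $k$.
\end{lemma}
\begin{proof}
The three kinds of edges give the paths
$$s\cdots x_\lambda\,y^*\,y_{\lambda+2}\cdots t,\qquad s\cdots y_{\lambda+1}\,y^*\,z_{\lambda+3}\cdots t,\qquad s\cdots x_{\lambda+2}\,z_{\lambda+3}\cdots t,$$
each of length $k$.

Now delete the keys of a cover $K$.
Give $s$ potential $0$, give $t$ potential $k+1$, and give each $y^*$ potential $\lambda+2$.
Give potential $j+1$ to every $z_j$, to every $y_j$ with $j\ge\lambda+2$, and to every $x_j$ with $x\in K$ and $j>\lambda$.
Every other node gets its position as its potential.

The potential changes by one along each surviving edge of the listed paths in the definition.
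No edge $x_\lambda y^*$ or $y^*z_{\lambda+3}$ survives.
If $x_{\lambda+2}z_{\lambda+3}$ survives, then $x\in K$, so its ends have potentials $\lambda+3$ and $\lambda+4$.
Hence $\dist(s,t)\ge k+1$.
\end{proof}

\begin{lemma}\label{lem:unweighted}
Suppose that $f$ and $n/f$ exceed a large constant.
Given a tripartite graph $\Gamma$ on at most $4f$ nodes, and advice depending only on $n$ and $f$, one can build in polynomial time an unweighted $n$-node graph $G$ such that:
\begin{enumerate}
\item[(i)] if $\Gamma$ has no vertex cover of size at most $f$, then $G$ has an $f$-VFT $k$-spanner with $O(fn)$ edges;
\item[(ii)] if $\Gamma$ has a vertex cover of size at most $0.95f$, then every $0.99f$-VFT $k$-spanner of $G$ has $\Omega(f^2\,b(n/f))$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
The advice is the colored graph $D$ of Lemma~\ref{lem:color}, with $N=\lfloor n/(Cf)\rfloor$ for a large constant $C$.
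Replace each node of $D$ by a \emph{cloud} of $\lfloor f/50\rfloor$ nodes, and each edge of $D$ by a complete bipartite graph between two clouds.
Call these edges \emph{demands}.
By \eqref{eq:reg}, there are $\Omega(f^2b(n/f))$ demands.

Add copies of the nonterminal nodes of the cover gadget as follows.
\begin{center}
\begin{tabular}{lll}
Gadget nodes & One copy for each & Name\\\hline
positions $1,\dots,\lambda$ & $u\in U$ & private nodes of $u$\\
positions $\lambda+1,\lambda+2$, and all $y^*$ & $U$-color & left hub\\
position $\lambda+3$ & $V$-color & right hub\\
positions $\lambda+4,\dots,k-1$ & $v\in V$ & private nodes of $v$
\end{tabular}
\end{center}
Each pair $(u,v)\in U\times V$ selects one copy from every row, according to $u$, $v$ and their colors.
Place the gadget's edges on the selected nodes, with every node in the cloud of $u$ acting as $s$ and every node in the cloud of $v$ acting as $t$.
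Call this the \emph{$(u,v)$-gadget}.
Edges placed more than once are identified.

There are $O(fN)$ nodes, so we can pad to exactly $n$ with isolated nodes.
Each node of $D$ accounts for $O(f^2)$ gadget edges, and so does each pair of a left and a right hub.
There are $O(N)$ such pairs, so the number of gadget edges is $O(f^2N)=O(fn)$.

\medskip\noindent\emph{Proof of (i).}
Consider a demand over $uv\in E(D)$ and at most $f$ faults that spare its ends.
The faults touch at most $f$ tracks of the $(u,v)$-gadget, so some edge of $\Gamma$ has both tracks intact.
By Lemma~\ref{lem:gadget} the demand has a surviving path of length $k$.
Thus the gadget edges form an $f$-VFT $k$-spanner.

\medskip\noindent\emph{Proof of (ii).}
Let $\hat u\hat v$ be a demand over $uv\in E(D)$.
Fail the other nodes in the clouds of $u$ and $v$, and the keys of the cover in the $(u,v)$-gadget.
This uses at most $0.04f+0.95f$ faults.
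It suffices to show that no other $\hat u$--$\hat v$ path of length at most $k$ survives.
Suppose that $P$ is such a path.

Give height $0$ to the $U$-clouds, height $j$ to position $j\le\lambda$, height $\lambda+1$ to the left hubs, height $j-1$ to position $j\ge\lambda+3$, and height $k-1$ to the $V$-clouds.
A gadget edge changes the height by exactly one, unless it lies inside a left hub.

Cutting $P$ at cloud nodes divides it into demands and \emph{excursions}, which consist of at least two gadget edges.
Call an excursion a \emph{jump} if its ends lie in different clouds.
A jump between two clouds on the same side must reach a hub on that side.
If their colors differ, it must also reach a hub on the other side.
Comparing heights gives the following lower bounds on the length of a jump.
\begin{center}
\begin{tabular}{lcc}
Ends & Equal colors & Different colors\\\hline
both in $U$-clouds & $2\lfloor k/2\rfloor-2$ & $2\lfloor k/2\rfloor$\\
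both in $V$-clouds & $2\lceil k/2\rceil-2$ & $2\lceil k/2\rceil$\\
one on each side & \multicolumn{2}{c}{$k-1$}
\end{tabular}
\end{center}
Every entry exceeds $k/2$, so $P$ has at most one jump.
We rule out each possibility.

\begin{itemize}
\item \emph{No jump.}
The demands of $P$ project to a $u$--$v$ walk in $D$ of length at most $k$.
It avoids the edge $uv$, because $\hat u\hat v$ is the only surviving demand over $uv$.
This contradicts the girth of $D$.

\item \emph{A jump between the two sides.}
Then $P$ has an even number of demands and at most one edge outside the jump, so $P$ is the jump.
It climbs from height $0$ to height $k-1$ in at most $k$ steps, so it never descends.
It therefore stays in the $(u,v)$-gadget, contradicting Lemma~\ref{lem:gadget}.

\item \emph{A jump between $V$-clouds.}
Then $P$ has an odd number of demands.
By the table, the colors are equal and there is exactly one demand.
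So $u$ has a neighbor $v'\ne v$ with the color of $v$, contradicting Lemma~\ref{lem:color}.

\item \emph{A jump between the clouds of equally colored $u',u''\in U$.}
The number of demands is odd and at most $k-2\lfloor k/2\rfloor+2$, so it is at most $h-1$.
Together with $uv$, their projections connect $u'$ to $u''$ by a walk of length at most $h$.
This also contradicts Lemma~\ref{lem:color}.

\item \emph{A jump between differently colored $U$-clouds.}
Since $P$ contains a demand, $k$ is odd and $P$ consists of a jump of length exactly $2\lambda+4$ followed by one demand.
The jump starts at $\hat u$ and climbs to a right hub in exactly $\lambda+2$ steps.
Within a left hub, only the nodes $y^*$ have neighbors at both heights $\lambda$ and $\lambda+2$.
So $P$ uses an edge $x_\lambda y^*$ of the $(u,v)$-gadget.
But $xy$ is an edge of $\Gamma$, so one of these two keys has failed.\qedhere
\end{itemize}
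\end{proof}

With weights, all demands can share a single cut instance.
This works for every $k\ge2$, and the instance may be much larger than $f$.
An \emph{$\ell$-bounded cut} in an unweighted graph $Q$ with terminals $s,t$ is a set of edges that meets every $s$--$t$ path of length at most $\ell$.
We write $|Q|$ for the number of nodes plus edges.

\begin{lemma}\label{lem:weighted}
Let $k\ge2$, $\ell\ge1$ and $1\le r\le f/2$.
Suppose that $f$, $n/f$ and $n/(r|Q|)$ exceed a large constant.
Given $Q,\ell,r$, and advice depending only on $n$ and $f$, one can build in polynomial time a weighted $n$-node graph with the following property for $f$ vertex faults.
If $Q$ has an $\ell$-bounded cut of size at most $r$, then $\OPT=\Omega(f^2\,b(n/f))$.
Otherwise $\OPT=O(fn)$.
\end{lemma}
\begin{proof}
Form $Q'$ by making $r+1$ copies of each node of $Q$, and turning each edge into a node adjacent to all copies of its ends.
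Let $S$ and $T$ be the sets of copies of $s$ and $t$.
Deleting $r$ nodes leaves a copy of every node of $Q$.
So some $r$ nodes meet all $S$--$T$ paths of length at most $2\ell$ in $Q'$ exactly when $Q$ has an $\ell$-bounded cut of size at most $r$.

The advice is a bipartite graph $D$ with sides $U,V$, at most $n/f$ nodes, at least $b(n/f)/2$ edges and girth $>k+1$.
Let $q=\lfloor f/4\rfloor$.
Replace each node $w$ of $D$ by a cloud $w^1,\dots,w^q$, and each edge of $D$ by $q^2$ demands of weight $1$.
Turn each cloud into a clique.
Add $Q'$, and give weight $1/(4\ell)$ to its edges and to the clique edges.

Add nodes $a_1,\dots,a_q$ and $a'_1,\dots,a'_q$, and $f-r-2q$ \emph{padding} nodes.
Finally, add the following \emph{long} edges, each of weight $k/2-1/4$:
\begin{itemize}
\item for $u\in U$, join $u^i$ to $a_i$, to every $a'_j$, to every padding node and to all of $S$;
\item for $v\in V$, join $v^j$ to $a'_j$, to every $a_i$, to every padding node and to all of $T$.
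\end{itemize}
There are at most $n$ nodes, and we pad with isolated ones.
There are $\Omega(f^2b(n/f))$ demands and $O(fn)$ other edges.
By symmetry it suffices to consider a demand $u^1v^1$.

Suppose that the cut does not exist.
The demand has $f-r$ internally disjoint paths of length at most $k$ that avoid $Q'$ and use no demands.
One passes through each padding node, one through each $a_i$ (by way of $u^i$), and one through each $a'_j$ (by way of $v^j$).
If $f$ faults destroy all of them, then at most $r$ faults lie in $Q'$.
In that case a path of length at most $(k-\frac12)+\frac{2\ell}{4\ell}=k$ survives through $Q'$.
So all demands can be omitted.

Suppose that the cut exists.
Fail the corresponding nodes of $Q'$, the padding nodes, $a_1$, $a'_1$, and all $u^i,v^i$ with $i\ne1$.
These are at most $f$ faults.
Consider a surviving $u^1$--$v^1$ path of length at most $k$, other than the demand itself.
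It has an even number of long edges, and four long edges weigh $2k-1>k$.
If it has none, it projects to a walk that contradicts the girth of $D$.
If it has two, then it has no demand, so the long edges are its first and last edges.
It must then cross $Q'$ from $S$ to $T$ in at most $2\ell$ steps, which the cut prevents.
So every demand must be kept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Lemma~\ref{lem:upper}.
In Lemmas~\ref{lem:unweighted} and~\ref{lem:weighted}, the sizes in the two cases differ by a factor $\Omega(\rho(n,f))$.
So for small enough $c$, counting the edges returned by a $c\rho$-approximation distinguishes the cases.
We may assume that $n/f$ exceeds the required constant, since otherwise $c\rho<1$ for small $c$.

For (a), H{\aa}stad \cite{Hastad01} showed that it is $\NP$-hard to distinguish $g$-node graphs with minimum vertex cover at most $0.76g$ from those with minimum vertex cover at least $0.87g$.
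Replace every node $p$ by a path $x_p\,y_p\,z_p$, and every edge $pp'$ by the edges $x_pz_{p'}$ and $x_{p'}z_p$.
The result is tripartite.
A cover of it meets each of these paths either in $\{y_p\}$ or in at least two nodes, and the indices $p$ of the second kind cover the original graph.
Conversely, one may take $\{x_p,z_p\}$ for $p$ in a cover and $\{y_p\}$ otherwise.
So the minimum cover grows by exactly $g$.

Choose $n=g^{O(1)}$ with $f(n)\ge1000g$, and let $\Gamma$ consist of $\lfloor f/(1.87g)\rfloor+1$ disjoint copies of the tripartite graph.
It has at most $4f$ nodes.
Its minimum cover either exceeds $f$ or is at most $\frac{1.76}{1.87}f+1.76g\le0.95f$.
Lemma~\ref{lem:unweighted} now turns the approximation algorithm into polynomial-size circuits for an $\NP$-hard problem.

For (b), deciding whether there is an $\ell$-bounded cut of size at most $r$ is $\NP$-hard \cite{BEH10}, and it is $\mathsf{W[1]}$-hard with parameter $r$ \cite{GT11}.
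If $f\to\infty$, the hypotheses of Lemma~\ref{lem:weighted} hold for some $n\le n_0(r)+O(r|Q|)$.
This gives circuits of size $(n_0(r)+r|Q|)^{O(1)}$.
If $f\ge n^{\Omega(1)}$, then $n_0(r)=r^{O(1)}$ and the circuits have polynomial size.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the listed $k$, graphs of girth $>k+1$ with $\Theta(N^{1+1/\lceil k/2\rceil})$ edges can be built in polynomial time.
They are complete bipartite graphs and the incidence graphs of projective planes, generalized quadrangles and generalized hexagons \cite{Benson66}.
They match the Moore bound up to a constant factor, so they can replace the extremal graphs above.
The colorings in Lemma~\ref{lem:color} can be found by the method of conditional expectations.
Thus the reductions need no advice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Call an edge $uv$ of a graph \emph{$f$-critical} if deleting it and at most $f$ other edges can make $\dist(u,v)>k\cdot w(uv)$.
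A graph is its own only $f$-EFT $k$-spanner exactly when all its edges are $f$-critical.
Critical edges remain critical in subgraphs, so any flat $n$-node graph has at most $\mu(n,f)$ of them.

The inequalities \eqref{eq:reg} hold for $\mu(\cdot,f)$ by the same proofs.
Graphs of maximum degree $f+1$ show that $\mu(n,f)=\Omega(fn)$.
Moreover, for $C\ge1$,
\begin{equation}\label{eq:faults}
\mu(n,Cf)\le4C\cdot\mu(n,f).
\end{equation}
Indeed, keep each edge independently with probability $1/(2C)$.
By Markov's inequality, a kept $Cf$-critical edge becomes $f$-critical with probability at least $1/2$.

\medskip\noindent\emph{The algorithm.}
Keep the set $E_0$ of Algorithm~\ref{alg}.
As before, $\OPT\ge\max\{|E_0|,fn'/2\}$, and the other edges span at most $n'$ nodes.
Divide these edges by weight into $O(\log n)$ flat classes, and treat each class separately.

Let $R$ be the set of unsettled edges in a class.
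A \emph{trial of size $j$} picks a uniformly random set $S$ of $\min\{j,|R|\}$ edges of $R$.
For each $e\in R\setminus S$, it finds in $S$ a maximal family of edge-disjoint paths of length at most $k\cdot w(e)$ between the ends of $e$.
It \emph{misses} $e$ if the family has at most $f$ paths.
Run independent trials of sizes $1,2,4,\dots$ until one misses at most $|R|/2$ edges.
Add that trial's set $S$ to the spanner, replace $R$ by the missed edges, and repeat.
After $O(\log n)$ rounds $R$ is empty.
Every omitted edge has $f+1$ edge-disjoint short paths, so the output is a spanner.

By flatness, each of these paths has at most $k$ edges.
So a missed edge $e$ is $kf$-critical in $S\cup\{e\}$.
Put $\mu'=\mu(n',kf)$.
If $e$ is uniform in $R\setminus S$, then conditioned on $S\cup\{e\}$ it is a uniform member of that set.
Hence it is missed with probability at most $\mu'/(j+1)$, and a trial of size $j$ fails with probability at most $2\mu'/j$.
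A round therefore adds $O(\mu')$ edges in expectation.
By \eqref{eq:reg} and \eqref{eq:faults}, $\mu'=O(\frac{n'}n\mu(n,f))$.
Summing over rounds and classes gives both bounds.

\medskip\noindent\emph{Hardness.}
It is $\NP$-hard to estimate the size $\tau$ of a minimum $4$-bounded cut within a factor $1.1$ \cite{BEH10}.
Let $Q$ be an instance, where we may assume that $s,t$ are nonadjacent and $\tau\ge1$.
Choose $n=|Q|^{O(1)}$ with $n^\varepsilon\ge1000|Q|$.

The advice is a bipartite graph $D$ with sides $U,V$, at most $n/2$ nodes and weights in $[1,1+\frac1{10k}]$, all of whose edges are $\lfloor f/20\rfloor$-critical.
By \eqref{eq:reg} and \eqref{eq:faults} it can be chosen with $\Omega(\mu(n,f))$ edges.
Its weights can be taken to have polynomially many bits, since they need only satisfy a feasible system of linear inequalities with bounded integer coefficients.

For $1\le j\le f+1$, build $G_j$ from $D$ as follows.
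Add $j$ copies of $Q$ that share only $s$ and $t$.
Add $f+1$ new nodes adjacent to $s$ and to all of $U$, and $f+1$ new nodes adjacent to $t$ and to all of $V$.
The new edges that touch $U\cup V$ are \emph{long} and have weight $k/2-3/8$.
The other new edges have weight $1/8$.
There are at most $n$ nodes and $O(fn)$ new edges.
We pad to $n$ nodes, and multiplying all weights by $8$ would put them in $[1,n]$.

If $j\tau>f$, then after any $f$ edge faults, the new edges still join every $u\in U$ to every $v\in V$ within distance $(k-\frac34)+\frac68=k$.
So $\OPT=O(fn)$.

If $j\tau\le0.95f$, take an edge $uv$ of $D$.
Fail a minimum cut in every copy of $Q$, and the edges that witness the criticality of $uv$ in $D$.
Every other $u$--$v$ path within $D$ is now too long.
A path with exactly two long edges has length at least $k+\frac14$ if it uses an edge of $D$, and at least $k+\frac18$ otherwise.
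Four long edges weigh at least $k+\frac12$.
All these lengths exceed $k\cdot w(uv)$, which is at most $k+\frac1{10}$.
So $\OPT=\Omega(\mu(n,f))$.

For small $c$, the approximation algorithm distinguishes these two cases.
The least $j$ for which it reports the first case satisfies $0.95f/j<\tau\le f/(j-1)$.
Since $\tau\le f/1000$, we have $j>950$, so this determines $\tau$ within a factor $1.1$.
\end{proof}

Finally, we explain why this method needs many faults.
In each reduction, the two cases are separated by whether one explicitly given subgraph is a fault tolerant spanner.
That can be tested in time $n^{O(f)}$, so the condition $f\to\infty$ in Theorem~\ref{thm:main}(b) cannot be removed by a reduction of this kind.
In unweighted graphs, branching on a short path tests it in time $k^fn^{O(1)}$, and for $k\le4$ the test for vertex faults is polynomial for every $f$ \cite{BEH10}.
The unweighted thresholds for $f=O(\log n)$ and for $k=3,4$ therefore need a different source of hardness or a better algorithm.
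The unweighted case $k=5$ faces no such obstacle, but we have not resolved it.

\end{document}
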